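\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mdim}{{\rm mdim}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}

\title{Conditional mean dimension without quasi-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Liang's inequality
$\mdim(X)\leq \mdim(Y)+\mdim(X|Y)$ for factor maps between actions of a
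countable amenable group. The quasi-tiling theorem of Ornstein and Weiss is
replaced by one expectation, computed for random translates of a single
F{\o}lner set. The Ornstein--Weiss convergence lemma is not used either:
the existence of the limits that define the three terms comes out of the
same computation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a countable amenable group, and a {\it dynamical
system} is a continuous action of $\Gamma$ on a compact metrizable space.
A {\it factor map} $\pi\colon X\to Y$ is a continuous equivariant surjection
from one system, the {\it extension}, onto another, the {\it factor}.

Mean dimension, introduced by Gromov \cite{Gromov99} and developed by
Lindenstrauss and Weiss \cite{LW00}, counts the parameters per group element
that are needed to describe an orbit. For covering dimension \cite{HW41} and
for topological entropy \cite{Bowen71}, the size of $X$ is at most the size
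of $Y$ plus the supremum of the sizes of the fibers. Tsukamoto asked whether
mean dimension behaves in the same way \cite[Problem 4.8]{T08}, and later
showed that it does not \cite[Theorem 1.3]{T22}. Liang found a valid
inequality by using the {\it conditional mean dimension} $\mdim(X|Y)$, in
which one cover of $X$ has to serve all fibers at once. (For a recent
inequality for $\bZ$-actions with conditional metric mean dimension in this
role, see \cite{HOST}.)

\begin{theorem}[{\cite[Theorem 1.2]{Liang22}}] \label{main}
Every factor map $\pi\colon X\to Y$ satisfies
$$\mdim(X)\leq \mdim(Y)+\mdim(X|Y).$$
\end{theorem}

The difficulty is one of uniformity. By compactness, a cover of $X$ that
resolves the orbits in each fiber over a finite set $T\subseteq\Gamma$ still
does so when the point of $Y$ is known only approximately. But the required
precision depends on $T$, and one needs a single precision that works for
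arbitrarily large sets. We know of two proofs: the original one, modeled on
\cite[Theorem 4.6]{T08}, and its reorganization in
\cite[Section 3]{Liang24}. Both obtain the uniformity from the quasi-tiling
theorem of Ornstein and Weiss \cite{OW87}, which fills almost all of a
sufficiently invariant set with disjoint, or nearly disjoint, translates of
finitely many F{\o}lner sets.

The proof given here uses no tiling. We consider bounds of the form
$\lambda|KB|$, with $K$ fixed, for the cost of describing an orbit over an
{\it arbitrary} finite set $B$. Given one such bound, we place translates of
one F{\o}lner set independently at random, pay for each of them regardless
of overlaps, and apply the given bound to what is left of $B$. The expected
cost is a bound of the same form. Its constant can be made smaller than
$\lambda$ as long as $\lambda$ exceeds $\mdim(X|Y)$, and the theorem follows.
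Beyond point-set topology, the only result quoted is the basic inequality
\eqref{join} for the order of a join of two covers.

Several ingredients come from earlier work. The function $\varphi_\cV$ below
is an open-cover version of the relaxed width dimension of
\cite[Section 3]{Liang24}, and the compactness argument in
Lemma \ref{cost} is that of \cite{Liang22}. A bound of the form
$\lambda|KB|$ for a single monotone invariant subadditive function was
obtained by Qu, Liang and Zhang \cite[Corollary 3.3]{QLZ}, who derive it from
quasi-tilings and use it in a self-improving estimate for the mean dimension
of fibers. Covering a small fixed proportion of a set at each step goes back
to \cite{OW87} and to Gromov's proof of the convergence lemma
\cite{Gromov99, Krieger07}. Random choices of this kind appear in R\"odl's
nibble \cite{Rodl85} and in Lindenstrauss's covering lemma \cite{Lin01}. Our
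contribution is the observation that the bound $\lambda|KB|$ reproduces
itself after one random step, so that neither disjointness of the translates
nor invariance of the remainder has to be controlled.

Section 2 contains the definitions and the topological part of the argument.
Section 3 contains the random step and the proof of Theorem \ref{main}.

\section{Conditional mean topological dimension}

In this section we recall the definitions, following \cite{Liang22}, and
set up the cost function used in the proof.

\subsection{Amenable groups}
Let $\cF(\Gamma)$ be the family of nonempty finite subsets of $\Gamma$. For
$K\in\cF(\Gamma)$ and $\delta>0$, put
$$\cB(K,\delta)=\big\{F\in\cF(\Gamma):
|\{s\in F: Ks\subseteq F\}|\geq(1-\delta)|F|\big\}.$$
Amenability means that each of these families is nonempty. The symbols
$\lim_F$, $\varliminf_F$ and $\varlimsup_F$ refer to limits over
$F\in\cB(K,\delta)$ as $K$ increases and $\delta$ decreases. Since
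$|F|\leq|KF|\leq(1+\delta|K|)|F|$ for $F\in\cB(K,\delta)$, we have
\begin{equation} \label{folner}
\lim_F |KF|/|F|=1 \qquad\text{for every } K\in\cF(\Gamma).
\end{equation}

\subsection{Covers and mean dimension}
By a {\it cover} we always mean a finite open cover. We write
$\cW\succeq\cU$ when $\cW$ refines $\cU$, and $\cU\vee\cW$ for the cover by
the sets $U\cap W$ with $U\in\cU$ and $W\in\cW$. The order $\ord(\cW)$ is one
less than the largest number of members of $\cW$ with a common point, and
$\cD(\cU)=\min\{\ord(\cW):\cW\succeq\cU\}$. The number $\cD(\cU)$ does not
decrease when $\cU$ is refined, and does not increase when $\cU$ is pulled
back by a continuous map. Any two covers of a compact metrizable space satisfy
\begin{equation} \label{join}
\cD(\cU\vee\cW)\leq\cD(\cU)+\cD(\cW),
\end{equation}
see \cite[Corollary 2.5]{LW00}.

Let $\pi\colon X\to Y$ be a factor map and $\cU$ a cover of $X$. Let
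$\cD(\cU|Y)$ be the least order of a cover $\cW$ of $X$ such that each set
$W\cap\pi^{-1}(y)$, with $W\in\cW$ and $y\in Y$, lies in a member of $\cU$.
For finite $B\subseteq\Gamma$ put $\cU^B=\bigvee_{s\in B}s^{-1}\cU$, with
$\cU^\emptyset=\{X\}$.

\begin{definition} \label{def}
The {\it mean dimension} of $X$ and the {\it conditional mean dimension} of
$X$ relative to $Y$ are
$$\mdim(X)=\sup_\cU\lim_F\frac{\cD(\cU^F)}{|F|},\qquad
\mdim(X|Y)=\sup_\cU\lim_F\frac{\cD(\cU^F|Y)}{|F|},$$
where the suprema are over all covers of $X$.
\end{definition}

These limits are usually obtained from the Ornstein--Weiss convergence lemma
\cite[Theorem 6.1]{LW00}. We recover their existence in Remark \ref{limits}.

\subsection{Conditioning on a cover of the factor}
From now on we fix $\pi$ and a cover $\cU$ of $X$. For a cover $\cV$ of $Y$
and a finite set $B\subseteq\Gamma$, define
$$\varphi_\cV(B)=\min\big\{\cD(\cW):\ \cW \text{ is a cover of } X,\
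\cW\vee\pi^{-1}(\cV^B)\succeq\cU^B\big\}.$$
This is the cost of describing an orbit over $B$ when its image in $Y$ is
known up to $\cV$. It does not increase when $\cV$ is refined, and
$\varphi_\cV(\emptyset)=0$. Translating the covers $\cW$, joining them, and
using \eqref{join}, we get
\begin{equation} \label{subadd}
\varphi_\cV(Bt)=\varphi_\cV(B),\qquad
\varphi_\cV(B\cup B')\leq\varphi_\cV(B)+\varphi_\cV(B')
\end{equation}
for $t\in\Gamma$ and finite $B,B'\subseteq\Gamma$. In particular
$\varphi_\cV(B)\leq\cD(\cU)|B|$. Applying \eqref{join} to
$\cW\vee\pi^{-1}(\cV^B)$ gives
\begin{equation} \label{split}
\cD(\cU^B)\leq\cD(\cV^B)+\varphi_\cV(B).
\end{equation}

\begin{lemma} \label{cost}
For each $T\in\cF(\Gamma)$ there is a cover $\cV_T$ of $Y$ such that
$\varphi_{\cV_T}(E)\leq\cD(\cU^T|Y)$ for all $E\subseteq T$.
\end{lemma}

\begin{proof}
Let $\{W_i\}$ be a cover attaining $\cD(\cU^T|Y)$. Shrink it to a cover
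$\cW=\{W_i'\}$ with $\overline{W_i'}\subseteq W_i$, so that
$\cD(\cW)\leq\cD(\cU^T|Y)$. For $y\in Y$ choose $U_{i,y}\in\cU^T$ containing
$W_i\cap\pi^{-1}(y)$. Then
$$V_y=Y\setminus\bigcup_i\pi\big(\overline{W_i'}\setminus U_{i,y}\big)$$
is an open neighborhood of $y$, and
$W_i'\cap\pi^{-1}(V_y)\subseteq U_{i,y}$ for every $i$. Finitely many of the
sets $V_y$ form a cover $\cV$ of $Y$, and
$\cW\vee\pi^{-1}(\cV)\succeq\cU^T$. Put $\cV_T=\bigvee_{s\in T}s\cV$. For
nonempty $E\subseteq T$ we have $(\cV_T)^E\succeq\cV$ and
$\cU^T\succeq\cU^E$, whence $\varphi_{\cV_T}(E)\leq\cD(\cW)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Keep $\pi$ and $\cU$ fixed, and put
$$c=\varliminf_F\frac{\cD(\cU^F|Y)}{|F|}\leq\cD(\cU).$$
Call a number $\lambda\geq0$ {\it good} if there are a cover $\cV$ of $Y$ and
a set $K\in\cF(\Gamma)$ such that
\begin{equation} \label{good}
\varphi_\cV(B)\leq\lambda|KB|\qquad\text{for every finite } B\subseteq\Gamma.
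\end{equation}

\begin{lemma} \label{key}
Every $\lambda>c$ is good.
\end{lemma}

\begin{proof}
The number $\cD(\cU)$ is good, and so is any number larger than a good one.
It therefore suffices to show that the infimum $\lambda_0$ of the good numbers
is at most $c$.

Fix $0<\varepsilon<1$, and let $\lambda$, $\cV$ and $K$ satisfy \eqref{good}.
Choose $T\in\cB(K^{-1},\varepsilon)$ with
$\cD(\cU^T|Y)\leq(c+\varepsilon)|T|$, and put
$$S=\{s\in T:K^{-1}s\subseteq T\},\qquad p=\varepsilon/|S|,\qquad
\cV'=\cV\vee\cV_T.$$
Thus $|S|\geq(1-\varepsilon)|T|$ and $0<p<1$.

Let $B\subseteq\Gamma$ be finite. Form a random set $C$ by keeping each
element of $T^{-1}B$ independently with probability $p$, and put
$R=B\setminus TC$. The set $B$ is the union of $R$ and the sets $B\cap Tt$ for
$t\in C$, each of which is a right translate of a subset of $T$. By
\eqref{subadd}, Lemma \ref{cost} and \eqref{good}, every outcome satisfies
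\begin{equation} \label{outcome}
\varphi_{\cV'}(B)\leq(c+\varepsilon)|T||C|+\lambda|KR|.
\end{equation}

Clearly $\bE|C|=p|T^{-1}B|$. To estimate $\bE|KR|$, let $g\in KB$. Each of
the $|S|$ elements $t\in S^{-1}g$ satisfies $K^{-1}g\subseteq Tt$, and so
belongs to $T^{-1}B$, because $K^{-1}g$ meets $B$. If one of them is in $C$,
then $K^{-1}g$ misses $R$, that is, $g\notin KR$. Hence $g\in KR$ with
probability at most
$(1-p)^{|S|}\leq\exp(-\varepsilon)\leq1/(1+\varepsilon)$, and
$\bE|KR|\leq|KB|/(1+\varepsilon)$. Taking expectations in \eqref{outcome}, we
obtain
$$\varphi_{\cV'}(B)\leq
\left(\frac{\varepsilon(c+\varepsilon)}{1-\varepsilon}
+\frac{\lambda}{1+\varepsilon}\right)\big|(T^{-1}\cup K)B\big|.$$

Neither $\cV'$ nor $T^{-1}\cup K$ depends on $B$, so the number in the large
parentheses is good, and is therefore at least $\lambda_0$. Letting $\lambda$
tend to $\lambda_0$ and rearranging gives
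$\lambda_0\leq(c+\varepsilon)(1+\varepsilon)/(1-\varepsilon)$. Now let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda>c$, and take $\cV$ and $K$ from Lemma \ref{key}. By
\eqref{split},
$$\cD(\cU^F)\leq\cD(\cV^F)+\lambda|KF|\qquad\text{for all }F\in\cF(\Gamma).$$
Dividing by $|F|$ and using \eqref{folner}, we get
$\lim_F\cD(\cU^F)/|F|\leq\mdim(Y)+\lambda$. Let $\lambda$ decrease to $c$,
note that $c\leq\mdim(X|Y)$, and take the supremum over $\cU$.
\end{proof}

\begin{remark} \label{limits}
Lemma \ref{key} does not assume that the limits in Definition \ref{def}
exist, and in fact proves that they do. Every fiber of $\pi$ lies in a member
of $\pi^{-1}(\cV^F)$, so $\cD(\cU^F|Y)\leq\varphi_\cV(F)$ for every $\cV$.
Lemma \ref{key} and \eqref{folner} then give
$\varlimsup_F\cD(\cU^F|Y)/|F|\leq c$. Taking the factor to be a point gives
the existence of the unconditional limit for every system.
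\end{remark}

The version for a composition of factor maps, which is mentioned in the
introduction of \cite{Liang22}, follows in the same way.

\begin{corollary}
If $\pi\colon X\to Y$ and $\sigma\colon Y\to Z$ are factor maps, then
$$\mdim(X|Z)\leq\mdim(Y|Z)+\mdim(X|Y).$$
\end{corollary}

\begin{proof}
Let $\cW$ attain $\varphi_\cV(F)$ and let $\cW_1$ attain $\cD(\cV^F|Z)$. The
intersection of a member of $\cW\vee\pi^{-1}(\cW_1)$ with a fiber of
$\sigma\circ\pi$ lies in a member of $\cW\vee\pi^{-1}(\cV^F)$, hence in a
member of $\cU^F$. This property passes to refinements, so \eqref{join} yields
$\cD(\cU^F|Z)\leq\cD(\cV^F|Z)+\varphi_\cV(F)$. Use this in place of
\eqref{split} in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
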